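\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qb}{\overline{Q}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\hgt}{ht}

\title{The Hochschild cohomology algebra of a Schur algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

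\begin{document}

\begin{abstract}
Let $S(n,d)$ be a Schur algebra with $n\ge d$, over a field of any characteristic $p>0$. We prove that the Schur functor embeds its Hochschild cohomology in that of the symmetric group, in all degrees, respecting the cup product and the Gerstenhaber bracket. We give explicit generators and a monomial basis for the image. The image is stable under the Batalin--Vilkovisky operator. Thus $\HH^*(S(n,d))$ is a Batalin--Vilkovisky algebra, although $S(n,d)$ is not a symmetric algebra once $d\ge p$.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{6pt}

\section{Introduction.}

The Hochschild cohomology $\HH^*(A)$ of a finite dimensional algebra $A$ begins with the centre of $A$, continues with its derivations and deformations, and acts on all $\Ext$ groups between $A$-modules. It has a graded commutative product and a Lie bracket \cite{Ger}. If $A$ is symmetric, the bracket is generated by an operator $\Delta$ of degree $-1$, which makes $\HH^*(A)$ a Batalin--Vilkovisky algebra \cite{Tr}. For a group algebra, these structures are given by formulas in group cohomology \cite{SW,BKL}. For the quasi-hereditary algebras of Lie theory, few of these rings are known.

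An idempotent $\eps\in A$ gives a homomorphism $\HH^*(A)\to\HH^*(\eps A\eps)$, so one may try to study a quasi-hereditary algebra through a symmetric algebra that it covers. In general this loses information. For example, take the $q$-Schur algebra $S_q(2,2)$ at $q=-1$ in characteristic zero. Varying $q$ deforms it nontrivially to first order, but the induced deformation $y^2=ty$ of the Hecke algebra $k[y]/(y^2)$ is trivial to first order.

This article concerns the classical Schur algebra $S(n,d)$, whose modules are the polynomial representations of $\GL_n$ of degree $d$. Miemietz and Turner \cite{MT} computed the Hochschild cohomology algebras of the Ringel self-dual blocks for $n=2$ and $p>2$, using a recursive description of these blocks that is special to $\GL_2$. In higher rank, Tsukamoto \cite{Ts} studied blocks of $q$-Schur algebras through derived equivalences with wreath products. Fang and Miyachi \cite{FM} compared $\HH^*(S(n,d))$ with $\HH^*(k\Sigma_d)$ in low degrees. Their range is governed by the dominant dimension, which is $2(p-1)$ for $n\ge d\ge p$ \cite{FK}.

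We determine the algebra $\HH^*(S(n,d))$ and its bracket for all $n\ge d$ and all $p$. This is the range in which the module category is the category of strict polynomial functors of degree $d$. We show that nothing is lost on passing to the symmetric group, and we identify the subalgebra of $\HH^*(k\Sigma_d)$ that arises. Products are then computed by the double coset formula. We do not give a presentation by relations; already in degree zero the product is multiplication of class sums in $k\Sigma_d$. We do not treat $n<d$, so of the blocks in \cite{MT} we recover only those with $p$ simple modules.

We use the bifunctor cohomology of Franjou and Friedlander \cite{FF}, Donkin's theorems on invariants of matrices \cite{Do1,Do2}, and the homotopy theory of simplicial commutative rings \cite{Ca,DP,Dw}. The idea of replacing divided powers by complexes of symmetric powers, and the resulting link with Eilenberg--Mac Lane spaces, come from work of Touz\'e \cite{To1,To2}. Simplicial rings of matrix invariants were studied in characteristic zero by Berest and Ramadoss \cite{BR}. Our treatment of the dependence on $d$ follows the method used for centres by Farahat and Higman \cite{FH} and by Ivanov and Kerov \cite{IK}.

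\section{The answer.}\label{answer}

Let $k$ be a field of characteristic $p>0$. Put
$$H_d=H^*(\Sigma_d,k\Sigma_d)=\HH^*(k\Sigma_d),$$
where $\Sigma_d$ acts on $k\Sigma_d$ by conjugation. Let $1_d$ be the identity of $H_d$. A homogeneous $x\in H_d$ has \emph{weight} $|x|=d$, a cohomological degree $\deg x$, and \emph{height} $\hgt x=2|x|-\deg x$. We write $\tr_L$ for transfer from a subgroup $L$ to the ambient symmetric group.

Let $C_j=\langle c\rangle$ be cyclic of order $j$. If $p\mid j$, let $\lambda\in H^1(C_j,k)$ satisfy $\lambda(c)=1$, and let $u\in H^2(C_j,k)$ be the Chern class of the character $c\mapsto \exp(2\pi\sqrt{-1}/j)$. Put $u_{2a}=u^a$ and $u_{2a+1}=\lambda u^a$. If $p\nmid j$ we use only $u_0=1$.

For $x\in H_a$, $y\in H_b$ and $t\geq0$ we define
\begin{gather*}
x*y=\tr_{\Sigma_a\times\Sigma_b}(x\times y)\in H_{a+b},\qquad x^{(d)}=x*1_{d-a}\in H_d,\\
\Theta_t(x)=\tr_{\Sigma_a\wr C_p}\big(u_t\,P(x)\big)\in H_{pa}.
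\end{gather*}
Here $P(x)\in H^{p\deg x}(\Sigma_a\wr C_p,(k\Sigma_a)^{\otimes p})$ is the Steenrod--Evens power \cite{Ev}, and $x^{(d)}=0$ if $a>d$. We say that $\Theta_t$ is \emph{allowed} on $x$ if
$$0\le t\le (p-1)\hgt x-2.$$

Let $i\geq1$ be a power of $p$ and let $j\ge1$. The group $\Sigma_i\wr C_j\le\Sigma_{ij}$ permutes $j$ blocks of size $i$ cyclically. Let $N_{i,j}$ be the sum of its elements that map to $c\in C_j$. Let $e_{i,j}\in H^{2(i-1)j}(\Sigma_i\wr C_j,k)$ be the Euler class of the quotient $\CC^{ij}/\CC^j$ of permutation representations. Put
$$\langle i,j,t\rangle=\tr_{\Sigma_i\wr C_j}(e_{i,j}\,u_t\,N_{i,j})\in H_{ij}.$$
This class has height $2j-t$. Call $(i,j,t)$ \emph{admissible} if either $p\nmid j$ and $t=0$, or $p\mid j$ and $0\le t<2(j-j/p)$. Call it \emph{exceptional} if $j=pj'$ with $p\nmid j'$ and $t=2(j-j')-1$. For an admissible triple define
$$w(i,j,t)=\begin{cases}\langle i,j,t\rangle-j'\,\Theta_t\langle i,j',0\rangle&\text{if it is exceptional,}\\ \langle i,j,t\rangle&\text{otherwise.}\end{cases}$$
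Let $\cG$ be the set of classes $\Theta_{t_l}\cdots\Theta_{t_1}w(i,j,t)$ with $l\ge0$ and $ij\ge2$, where each operation is allowed on the class to which it is applied.

\begin{thm}\label{main}
Let $n\ge d$.
\begin{enumerate}[(i)]
\item The Schur functor induces an injective homomorphism of Gerstenhaber algebras
$$\varphi:\HH^*(S(n,d))\longrightarrow\HH^*(k\Sigma_d).$$
\item The image of $\varphi$ is the subalgebra generated by the classes $g^{(d)}$ with $g\in\cG$ and $|g|\le d$.
\item There is a subset $\cG_0\subseteq\cG$, independent of $d$, such that the image has the following basis. It consists of the ordered cup product monomials in the $g^{(d)}$, $g\in\cG_0$, in which the weights $|g|$ of the factors sum to at most $d$, each factor occurs at most $p-1$ times, and each factor of odd degree occurs at most once.
\item The image is stable under the operator $\Delta$ of $\HH^*(k\Sigma_d)$. Hence $\HH^*(S(n,d))$ is a Batalin--Vilkovisky algebra, and $\Delta$ generates its Gerstenhaber bracket.
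\end{enumerate}
\end{thm}

\begin{rk}
Formula \eqref{product} below multiplies the generators, with structure constants that are polynomial in $d$. Proposition \ref{delta} computes $\Delta$ on them. Up to sign, the bracket is the failure of $\Delta$ to be a derivation of the cup product.

The set $\cG_0$ corresponds to a set of Cartan's generators for the homology of the spaces $K(\ZZ,2j-t)$; see Section \ref{final}. For $p=2$ the known basis of homotopy operations \cite{Dw,Go} shows that one can take the classes with $t_1\ge t_2\ge\dots\ge t_l$.
\end{rk}

\begin{ex}
For $d=p$, the basis elements of positive degree are $w(1,p,t)$ for $1\le t\le 2p-3$, and $w(p,1,0)$. There is one in each degree $1,\dots,2p-2$, in agreement with \cite[Section 10]{MT}. For $p=2$ and $d=4$, the dimensions in degrees $0,\dots,6$ are $5,4,5,3,2,1,1$, and there is nothing in higher degrees.
\end{ex}

\section{Itinerary.}

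Section \ref{spheres} computes the invariant and coinvariant chains of a cyclic group acting on a sphere, and deduces two injectivity statements for symmetric groups. Section \ref{known} collects the results we quote. Section \ref{ring} describes the ring $R$ of invariants of matrices and a polarisation map from $R$ to a divided power algebra.

In Section \ref{reduction} we evaluate $R$ on a simplicial $2$-sphere. Its homotopy groups are the Hochschild cohomology groups of Schur algebras, and polarisation induces $\varphi$. The indecomposables of $R$ in weight $m$ correspond to $m$-cycles. When $p^2\mid m$, some of their classes vanish in the cohomology of the centraliser of an $m$-cycle. In Section \ref{inj} we detect these on permutations with $p^\nu$ cycles of equal length, which proves injectivity.

Section \ref{cycles} constructs cycles representing the $w(i,j,t)$, and Section \ref{bv} computes $\Delta$. In Section \ref{final} we pass from the product $*$ to the cup product and finish the proof.

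Everything commutes with field extension, so from now on $k=\FF_p$.

\section{Cyclic groups acting on spheres.}\label{spheres}

\subsection{Conventions.}
Simplicial vector spaces are finite dimensional in each degree, and functors are applied to them degreewise. Such functors preserve homotopies \cite{DP}. For a pointed simplicial set $Y$, let $k[Y]$ denote its reduced linearisation. Put $K_\ell=k[S^\ell]$ and $K=K_2$. Every simplicial vector space is homotopy equivalent to a sum of spaces $K_\ell$. So a map that is injective on $\pi_*$ has a retraction up to homotopy, and it remains injective on $\pi_*$ after any functor is applied.

If a finite group $L$ acts on $M$, there are natural maps
$$M_L\xrightarrow{\ \Nm\ }M^L\xrightarrow{\ \kappa\ }M^{hL}=\RHom_{kL}(k,M).$$
The map $\kappa$ commutes with transfers and cross products. If the only homotopy group of $M$ is the trivial module $k$ in degree $s$, then $\kappa$ maps $\pi_qM^L$ to $H^{s-q}(L,k)$.

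Suppose that $M=k[Y]$ for a pointed simplicial $L$-set $Y$. For a normal $p$-subgroup $Z$ of $L$, discarding the simplices not fixed by $Z$ gives the \emph{Brauer map} $k[Y]^L\to k[Y^Z]^{L/Z}$. The Brauer construction is functorial on permutation modules. So $\Nm$, $\kappa$ and the Brauer map can all be computed from any equivariant cell structure on $|Y|$.

\subsection{A cell structure.}

\begin{lem}\label{cells}
Let $C$ be cyclic of order $p^r$, with $r\ge1$. Let $\ell\ge1$, with $\ell$ even if $r>1$. Let $C$ permute the factors of $M=K_\ell^{\otimes p^r}$ cyclically.
\begin{enumerate}[(i)]
\item $\pi_qM^C$ is one dimensional for $\ell\le q\le\ell p^r$, and zero otherwise. The map $\kappa$ is injective on it if $q\ge\ell p^{r-1}$.
\item $\pi_qM_C$ is one dimensional for $\ell+2\le q\le\ell p^r$, and zero otherwise. The map $\Nm$ is injective on it if $q>\ell p^{r-1}$.
\item The Brauer map for the subgroup of order $p^\nu$ is bijective on $\pi_q$ for $q\le\ell p^{r-\nu}$.
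\item Let $r=1$ and let $\ell$ be even. If $y$ is a chain in $M$ whose boundary is a fundamental cycle of the fixed sphere $S^\ell$, then $\Nm y$ is a cycle that generates $\pi_{\ell+1}M^C$.
\end{enumerate}
\end{lem}

\proof
The relevant sphere is the one point compactification of $\ell$ copies of the real regular representation. Build it from the fixed sphere $S^\ell$ by adding rotation planes in order of decreasing kernel. If $|C|=2$, add sign representations instead. Each plane contributes one orbit of cells from rays and one from sectors.

We obtain one orbit of cells in each dimension $q$ with $\ell\le q\le\ell p^r$. The subgroup of order $p^\nu$ fixes exactly the cells of dimension at most $\ell p^{r-\nu}$. The boundary of a cell is alternately the sum of all cells of the preceding dimension, and the difference of two of them. The only fixed cell is the one of dimension $\ell$.

It follows that modulo $p$ all differentials in $M^C$ vanish. In $M_C$ they all vanish except the one from dimension $\ell+1$ to dimension $\ell$. This gives the dimensions in (i) and (ii), and also (iii). The map $\Nm$ is bijective on free orbits, which completes (ii). In (iv), $y$ differs from a cell of dimension $\ell+1$ by a boundary, and the assertion follows.

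Read from the top, the cellular complex is a resolution of $k$. Its terms in dimensions $q>\ell p^{r-1}$ are free of rank one, and they form the beginning of the minimal injective resolution of $k$. The orbit sum in dimension $\ell p^{r-1}$ is the boundary of a cell of the last free term, so it maps to a nonzero invariant in the next term of the minimal resolution. This proves the assertion about $\kappa$.
\endproof

We shall also let $C_m$ act on $K^{\otimes m}$, where $m=p^rm'$ and $p\nmid m'$. The sphere is now the compactification of $\CC^m$. The subgroup $C_{m'}$ acts through a connected torus that commutes with $C_m$. It therefore acts trivially on the homotopy groups of the invariants and coinvariants of $C_{p^r}$. So if $r\ge1$, \emph{parts} (i)--(iii) \emph{of Lemma \ref{cells} hold for $C_m$ acting on $K^{\otimes m}$, with $\ell=2m'$}. If $r=0$, the only homotopy group is $k$ in degree $2m$, and $\Nm$ and $\kappa$ are equivalences.

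\subsection{Symmetric and divided powers.}
The next lemma is closely related to Priddy's calculation for cosimplicial symmetric algebras \cite{Pr}. We give a direct proof.

\begin{lem}\label{sylow}
Let $W$ be a simplicial vector space with $W_0=0$. The maps
$$S^aW\xrightarrow{\ \Nm\ }\Gamma^aW\xrightarrow{\ \kappa\ }(W^{\otimes a})^{h\Sigma_a}$$
are both injective on homotopy groups.
\end{lem}

\proof
Let $L$ be a Sylow $p$-subgroup of $\Sigma_a$ and put $M=W^{\otimes a}$. The inclusion $M^{\Sigma_a}\to M^L$ and the transfer $M_{\Sigma_a}\to M_L$ are split injective, and they are compatible with $\Nm$ and $\kappa$. So we may replace $\Sigma_a$ by $L$. This group is a product of iterated wreath products of $C_p$. By the K\"unneth formula we may assume $L=L'\wr C_p$.

Suppose first that $L=C_p$. Write $W$ as a sum of spaces $K_\ell$ with $\ell\ge1$. Then $W^{\otimes p}$ is a sum of modules $K_\ell^{\otimes p}$ and of induced modules. On induced modules $\Nm$ and $\kappa$ are equivalences. On the others, apply Lemma \ref{cells} with $r=1$.

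In general put $J=W^{\otimes a/p}$. The two maps factor as
\begin{gather*}
((J_{L'})^{\otimes p})_{C_p}\to((J_{L'})^{\otimes p})^{C_p}\to((J^{L'})^{\otimes p})^{C_p},\\
((J^{L'})^{\otimes p})^{C_p}\to((J^{L'})^{\otimes p})^{hC_p}\to((J^{hL'})^{\otimes p})^{hC_p}.
\end{gather*}
In each line the first arrow is injective on homotopy by the case of $C_p$. The second comes from applying a functor to a map which, by induction, has a retraction up to homotopy.
\endproof

Let $B$ be a simplicial commutative algebra, and let $x\in\pi_\ell B$ be represented by $K_\ell\to B$, with $\ell\ge1$. Multiplication gives a map $(K_\ell^{\otimes p})_{C_p}\to B$. For $0\le t\le(p-1)\ell-2$, Lemma \ref{cells} provides a unique class $y\in\pi_{p\ell-t}(K_\ell^{\otimes p})_{C_p}$ with $\kappa\Nm y=u_t$. Denote its image in $\pi_{p\ell-t}B$ by $\theta_t(x)$. These are the classical operations of \cite{Ca,Dw}.

\begin{lem}\label{operations}
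If $W_0=0$, the algebra $\pi_*S(W)$ is generated by the classes $\theta_{t_l}\cdots\theta_{t_1}(x)$, where $l\geq0$ and $x$ runs over a homogeneous basis of $\pi_*W$.
\end{lem}

\proof
Put $Z(W)=(W^{\otimes p})_{C_p}$. By the decomposition of $W^{\otimes p}$ just used, $\pi_*Z(W)$ is spanned by products of $p$ classes and by the operations $\theta_t$ applied to basis elements. In particular $\theta_t$ is additive modulo decomposables. Also $\theta_t(xy)$ is decomposable. Indeed, in the universal example $S(K_\ell)\otimes S(K_{\ell'})$ it lies in $\pi_*S^p(K_\ell)\otimes\pi_*S^p(K_{\ell'})$.

The projection $(W^{\otimes a})_L\to S^aW$ from the coinvariants of a Sylow subgroup is split surjective. Its source is a tensor product of iterates $Z\cdots Z(W)$. The lemma follows by induction on the number of iterations.
\endproof

\section{Known ingredients.}\label{known}

\subsection{Group algebras.}
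For a finite group $L$, the ring $\HH^*(kL)$ is $H^*(L,kL)$ with the cup product, and products of transfers are given by the Mackey formula \cite{SW}. Additively, it is the cohomology of the free loop space
$$Y_L=\coprod_{[\sigma]}BC_L(\sigma)$$
of $BL$, where $\sigma$ runs over conjugacy class representatives. Rotation of loops is an action of $S^1$ on $Y_L$. On the component of $\sigma$ it is induced by the homomorphism
$$\ZZ\times C_L(\sigma)\to C_L(\sigma),\qquad (a,g)\mapsto\sigma^ag.$$
The pullback of $x$ to $S^1\times Y_L$ is $1\times x+\omega\times\Delta x$, where $\omega$ generates $H^1(S^1)$. This operator $\Delta$ is the Batalin--Vilkovisky operator of \cite{Tr}; see \cite{BKL}. We use this description to fix its sign.

\subsection{Schur algebras.}
Let $n\ge d$, and put $E=k^n$, $\fg=\End(E)$ and $G=\GL_n$, regarded as a group scheme. Then $S=S(n,d)$ is $\Gamma^d\fg=\End_{k\Sigma_d}(E^{\otimes d})$. There is an idempotent $\eps$ with $S\eps\cong E^{\otimes d}$ and $\eps S\eps\cong k\Sigma_d$, and $(\fg^{\otimes d})^G=k\Sigma_d$ \cite{Gr}.

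The exact functor $M\mapsto\eps M\eps$ on bimodules induces $\varphi$. On Hochschild cochains relative to $k\eps+k(1-\eps)$, it is restriction to tensor powers of $\eps S\eps$. So it preserves the cup product and the bracket. The standard Morita equivalences show that its image
$$A_d\subseteq H_d$$
does not depend on $n\ge d$. It is a unital subalgebra.

An $S$-bimodule $M$ is a $G$-module by conjugation, and there is a natural isomorphism \cite[Theorem 1.5]{FF}
\begin{equation}\label{ff}
\Ext^*_{S\otimes S^{\rm op}}(S,M)\cong H^*(G,M).
\end{equation}

\subsection{Invariants of matrices.}
We use the following results of Donkin \cite{Do1}, which hold over $\ZZ$ and over fields. The ring of polynomial functions on tuples of $n\times n$ matrices has a good filtration for the conjugation action. Hence its higher $G$-cohomology vanishes, and its invariants commute with reduction modulo $p$. The invariants are generated by the coefficients of the characteristic polynomials of products of the matrices.

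\subsection{Eilenberg--Mac Lane spaces.}
For $\ell\geq1$, the Dold--Thom theorem identifies the algebra $\pi_*S(K_\ell)$ with $H_*(K(\ZZ,\ell),k)$. By Cartan \cite{Ca}, this is a tensor product of exterior algebras on generators of odd degree and algebras $k[x]/(x^p)$ on generators of even degree.

\section{The ring $R$.}\label{ring}

In this section we work over $\ZZ$ until further notice. Let $V$ be the reduced free abelian group on a finite pointed set. We call its basis elements \emph{letters}, and the basis elements of $V^{\otimes j}$ \emph{words} of length $j$. A word is \emph{primitive} if it is not a proper power. Identify $\fg$ with its dual by the trace form, so that $S(\fg\otimes V)$ is the ring of functions of generic matrices indexed by the letters. Put
$$R(V)=\bigoplus_dR_d(V),\qquad R_d(V)=S^d(\fg\otimes V)^G.$$
We always take $n$ at least as large as the weights $d$ under consideration. For a word $v$, let $x_v$ be the corresponding product of matrices, and define $h_i(v)$ by
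$$\sum_ih_i(v)T^i=\det(1-Tx_v)^{-1}=\exp\sum_{l\geq1}\Tr(x_v^l)T^l/l.$$

Next put
$$D_d(V)=(V^{\otimes d}\otimes\ZZ\Sigma_d)^{\Sigma_d},\qquad Q_m(V)=(V^{\otimes m})^{C_m}.$$
Write $D$ and $Q$ for the direct sums over $d\ge0$ and $m\ge1$. The group $Q$ has a basis of orbit sums $[v^i]$, where $i\ge1$ and $v$ runs over primitive words up to rotation. Transfer from $\Sigma_a\times\Sigma_b$ makes $D$ a ring. The centraliser of a permutation is a product of groups $C_m\wr\Sigma_a$, so
$$D=\Gamma(Q)$$
as rings. The summand $\Gamma^a(Q)$ is supported on permutations with $a$ cycles.

The norm map $S^d(\fg\otimes V)\to\Gamma^d(\fg\otimes V)$, restricted to $G$-invariants, gives a ring homomorphism
$$\pol:R(V)\to D(V),$$
natural in $V$. Given a word $v$ of length $d$ and $\sigma\in\Sigma_d$, form the product over the cycles of $\sigma$ of the traces of the corresponding products of matrices. The map $\pol$ sends this invariant to $\sum_{g\in\Sigma_d}g(v\otimes\sigma)$. In particular $\pol\Tr(x_v^l)=l[v^l]$ for primitive $v$. Hence, for primitive $v$,
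\begin{equation}\label{series}
\sum_i\pol h_i(v)\,T^i=\prod_{l\ge1}\ \sum_{a\ge0}\gamma_a([v^l])\,T^{la},
\end{equation}
where $\gamma_a$ is the $a$th divided power.

We need a second formula, valid for any word $v$ of length $j$. Let $\delta_i:V^{\otimes j}\to V^{\otimes ij}$ be the linear map that repeats each letter of a word $i$ times. Then
\begin{equation}\label{polh}
\pol h_i(v)=\tr_{\Sigma_i\wr C_j}\big(\delta_i(\Nm_{C_j}v)\otimes N_{i,j}\big).
\end{equation}
Indeed, $i!\,h_i(v)$ is the sum over $\tau\in\Sigma_i$ of the products of traces of powers of $x_v$ prescribed by the cycles of $\tau$. Each $\tau$ occurs $(i!)^{j-1}$ times as the permutation induced on the first block by $\sigma^j$, as $\sigma$ runs over the terms of $N_{i,j}$. So $\pol h_i(v)$ is the transfer of $\delta_i(v)\otimes N_{i,j}$ from $\Sigma_i^j$, and this is \eqref{polh}.

Let $I\subset R$ be the ideal of elements of positive weight. The freeness in the following lemma is due to Donkin \cite{Do2}.

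\begin{lem}\label{gr}
The ring $R(V)$ is polynomial on the $h_i(v)$, where $i\geq1$ and $v$ runs over primitive words up to rotation. The $\Gamma^1(Q)$-component of $\pol$ gives a natural isomorphism $I/I^2\cong Q$. Thus $I^a/I^{a+1}\cong S^a(Q)$.
\end{lem}

\proof
The $h_i(v)$ are unchanged by rotating $v$, and $h_i(v^l)$ is an integral polynomial in the $h_a(v)$. So the stated elements generate, by Donkin's theorem. By \eqref{series}, the linear component of $\pol h_i(v)$ is $[v^i]$. These form a basis of $Q$. Since $D\otimes\mathbb{Q}$ is the symmetric algebra on $Q\otimes\mathbb{Q}$, the generators are algebraically independent.
\endproof

From now on $R$, $D$ and $Q$ denote the reductions modulo $p$. Lemma \ref{gr} still holds, although $\pol$ is no longer injective. The Brauer map for $C_{p^\nu}\le C_m$ is
$$\Br_\nu:Q_m\to Q_{m/p^\nu},\qquad [v^i]\mapsto\begin{cases}[v^{i/p^\nu}]&\text{if }p^\nu\mid i,\\0&\text{otherwise.}\end{cases}$$
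If $v$ is primitive, the class of $h_i(v^l)$ in $Q$ is $l[v^{li}]$. Therefore, for any word $v$ of length $j$,
\begin{equation}\label{brh}
\Br_\nu\big(\text{class of }h_{p^\nu}(v)\big)=\Nm_{C_j}v.
\end{equation}

\section{Reduction.}\label{reduction}

We now evaluate $R$, $D$ and $Q$ on $K=k[S^2]$, and drop $K$ from the notation. The only homotopy group of $K^{\otimes d}$ is the trivial $\Sigma_d$-module in degree $2d$. So we have maps
$$\pi_{2d-s}R_d\xrightarrow{\ \pol\ }\pi_{2d-s}D_d\xrightarrow{\ \kappa\ }H^s(\Sigma_d,k\Sigma_d).$$
Their sum over $d$ is a ring homomorphism $\pi_*R\to(\bigoplus_dH_d,*)$. It takes homotopical degree to height.

\begin{prop}\label{model}
For $n\ge d$ there is an isomorphism $\HH^s(S(n,d))\cong\pi_{2d-s}R_d$ under which $\varphi=\kappa\circ\pol$.
\end{prop}

\proof
The map $\varphi$ is the composite
$$\Ext^*_{S\otimes S^{\rm op}}(S,S)\to\Ext^*_{S\otimes k\Sigma_d^{\rm op}}(S\eps,S\eps)\to\Ext^*_{k\Sigma_d\otimes k\Sigma_d^{\rm op}}(\eps S\eps,\eps S\eps).$$
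As $S\eps$ is a projective left $S$-module, the second arrow is an isomorphism, both sides being $H_d$. By adjunction, the first arrow is obtained by applying $\RHom_{S\otimes S^{\rm op}}(S,-)$ to
\begin{equation}\label{unit}
S=\Gamma^d\fg\xrightarrow{\ \kappa\ }\RHom_{k\Sigma_d}(E^{\otimes d},E^{\otimes d})=(\fg^{\otimes d})^{h\Sigma_d}.
\end{equation}
This map is the inclusion of the truncation in cohomological degree zero.

Consider the maps of complexes of $S$-bimodules
\begin{equation}\label{dec}
S^d(\fg\otimes K)\xrightarrow{\ \Nm\ }\Gamma^d(\fg\otimes K)\xrightarrow{\ \kappa\ }((\fg\otimes K)^{\otimes d})^{h\Sigma_d}\simeq(\fg^{\otimes d})^{h\Sigma_d}[2d].
\end{equation}
We claim that the source has homotopy only in degree $2d$, and that this maps isomorphically onto $\Gamma^d\fg$. This is the d\'ecalage isomorphism. To check it, choose a basis of $\fg$ and use the exponential property to reduce to a one dimensional space. Then $S^d(K)$ computes the reduced homology of the compactification of $\CC^d/\Sigma_d\cong\CC^d$. The action of $\Sigma_d$ is generically free and preserves orientation, so $\Nm$ takes the fundamental class of the quotient to that of $\CC^d$. This proves the claim.

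Thus the composite \eqref{dec} is isomorphic to the shift of \eqref{unit}. Apply $\RHom_{S\otimes S^{\rm op}}(S,-)$. By \eqref{ff} and Donkin's theorem, the terms of $S^d(\fg\otimes K)$ and of $(\fg\otimes K)^{\otimes d}$ are acyclic for this functor. We therefore obtain $R_d\to D_d\to(K^{\otimes d}\otimes k\Sigma_d)^{h\Sigma_d}$, as required.
\endproof

\section{Injectivity.}\label{inj}

\begin{prop}\label{injective}
The map $\kappa\circ\pol:\pi_*R\to\bigoplus_dH_d$ is injective.
\end{prop}

\proof
For each $m$, choose a simplicial map $Q_m\to\Qb_m$, with $\Qb_m$ zero in degree zero, that induces the quotient of $\pi_*Q_m$ by the kernel of $\kappa:\pi_*Q_m\to H^*(C_m,k)$. In the derived category of $k$, the map $\kappa$ then factors as
$$Q_m\to\Qb_m\to(K^{\otimes m})^{hC_m},$$
with the second arrow split injective. The map $\kappa$ for the group $C_m\wr\Sigma_a$ accordingly factors as
$$\Gamma^a(Q_m)\to\Gamma^a(\Qb_m)\to(\Qb_m^{\otimes a})^{h\Sigma_a}\to(K^{\otimes ma})^{h(C_m\wr\Sigma_a)}.$$
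The second arrow is injective on homotopy by Lemma \ref{sylow}, and the third is split injective. Take tensor products over $m$ and sum over cycle types. We see that it suffices to prove that
$$R\xrightarrow{\ \pol\ }\Gamma(Q)\longrightarrow\Gamma(\Qb)$$
is injective on homotopy, where $\Qb=\bigoplus_m\Qb_m$.

We compose with one more map. For an $\FF_p$-vector space $W$, put $U(W)=\bigoplus_{\nu\ge0}W$. Give the $\nu$th summand $p^\nu$ times the weight of $W$. There is a natural Hopf algebra homomorphism $S(\bigoplus_\nu W^*)\to S(W^*)$ that sends a linear form $\xi$ in the $\nu$th summand to $\xi^{p^\nu}$. Its graded dual is a natural ring homomorphism
$$\rho:\Gamma(W)\to\Gamma(U(W)).$$
The $\Gamma^1$-component of $\rho$ kills decomposables. It sends $\gamma_{p^\nu}(x)$ to $x$ in the $\nu$th summand, and kills the other divided powers of $x$.

Put $U=U(\Qb)$, and let $f$ be the composite
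$$R\to\Gamma(\Qb)\xrightarrow{\ \rho\ }\Gamma(U).$$
This is a homomorphism of simplicial rings that preserves weight. It takes $I^a$ into $\bigoplus_{b\ge a}\Gamma^b(U)$. Let $f_1:Q=I/I^2\to U$ be the induced map. By \eqref{series}, the $\nu$th component of $f_1$ on $Q_m$ is
$$Q_m\xrightarrow{\ \Br_\nu\ }Q_{m/p^\nu}\longrightarrow\Qb_{m/p^\nu}.$$

We claim that $f_1$ is injective on homotopy. Write $m=p^rm'$ with $p\nmid m'$. By Lemma \ref{cells}, $\pi_qQ_m$ is one dimensional for $2m'\le q\le2m$ and zero otherwise. Given such a $q$, let $\nu\le r$ be maximal with $q\le2m/p^\nu$, and put $j=m/p^\nu$. Then $\Br_\nu$ is bijective on $\pi_q$. Either $p\mid j$ and $q>2j/p$, or $p\nmid j$ and $q=2j$. In both cases $\kappa$ is injective on $\pi_qQ_j$. This proves the claim.

By Lemma \ref{gr}, the associated graded map of $f$ is
$$S^a(Q)\xrightarrow{\ S^a(f_1)\ }S^a(U)\xrightarrow{\ \Nm\ }\Gamma^a(U).$$
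It is injective on homotopy, by the claim and Lemma \ref{sylow}. The filtrations are finite in each weight, and the filtration of $\Gamma(U)$ is split. So $f$ induces a map of spectral sequences that is injective on the first page, and whose target has no differentials. Then the source has no differentials either, and $f$ is injective on homotopy.
\endproof

We may now identify $\pi_*R$ with $A=\bigoplus_dA_d$. In particular $A$ is closed under $*$.

\section{Explicit cycles.}\label{cycles}

We first compute $\kappa\circ\pol$ on two kinds of chains.

Let $W$ be homotopy equivalent to $K_\ell$, and let $f:W\to R_m$ represent $x\in A_m$. Let $\mu_f:W^{\otimes p}\to R_{pm}$ be $f^{\otimes p}$ followed by multiplication. For a chain $y\in W^{\otimes p}$ we have
$$\pol\mu_f(y)=\tr_{\Sigma_m^p}\big((\pol f)^{\otimes p}y\big)=\tr_{\Sigma_m\wr C_p}\big((\pol f)^{\otimes p}\Nm_{C_p}y\big).$$
Regarded as a map of complexes of $k\Sigma_m$-modules, $\pol f:W\to K^{\otimes m}\otimes k\Sigma_m$ represents $x$. So its $p$th tensor power represents $P(x)$. If $\Nm_{C_p}y$ is a cycle, it follows that $\pol\mu_f(y)$ is a cycle and
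\begin{equation}\label{power}
\kappa\pol\mu_f(y)=\pm\tr_{\Sigma_m\wr C_p}\big(\kappa(\Nm_{C_p}y)\,P(x)\big).
\end{equation}
The sign is $+$ when $\ell$ is even. In particular $\theta_t(x)=\pm\Theta_t(x)$. Hence $A$ is closed under the allowed operations $\Theta_t$.

Next let $\eta_{i,j}:K^{\otimes j}\to R_{ij}$ be the linear map that sends a word $v$ to $h_i(v)$. It is simplicial, because faces and degeneracies take words to words or to zero. It factors through $(K^{\otimes j})_{C_j}$. The map $\delta_i$ is induced by the inclusion $\CC^j\subseteq\CC^{ij}$ of representations of $\Sigma_i\wr C_j$. On cohomology it therefore induces inflation followed by multiplication by $e_{i,j}$. If $y\in K^{\otimes j}$ is a chain such that $\Nm_{C_j}y$ is a cycle, then \eqref{polh} gives
\begin{equation}\label{eta}
\kappa\pol\eta_{i,j}(y)=\tr_{\Sigma_i\wr C_j}\big(e_{i,j}\,\kappa(\Nm_{C_j}y)\,N_{i,j}\big).
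\end{equation}

\begin{prop}\label{generators}
The classes $w(i,j,t)$ lie in $A$, and their images under $\pi_*I\to\pi_*Q$ form a basis of $\pi_*Q$.
\end{prop}

\proof
Let $m=p^rm'$ with $p\nmid m'$. For each $q$ with $2m'\le q\le2m$, there is exactly one admissible triple with $ij=m$ and $2j-t=q$. So it suffices to represent a nonzero multiple of each $w(i,j,t)$ by a cycle in $R_m$ whose class in $\pi_qQ_m$ is nonzero. Write $i=p^\nu$.

Suppose that the triple is not exceptional. Then either $p\nmid j$ and $q=2j$, or $p\mid j$, $q>2j/p$ and $q\ge2m'+2$. By Lemma \ref{cells} there is a cycle $y\in(K^{\otimes j})_{C_j}$ of degree $q$ with $\kappa\Nm y=u_t$. By \eqref{eta}, the cycle $\eta_{i,j}(y)$ represents $\langle i,j,t\rangle$. By \eqref{brh}, $\Br_\nu$ takes its class in $Q_m$ to $\Nm y$, which is nonzero in homotopy.

Suppose that the triple is exceptional, so that $j=pj'$ and $q=2j'+1$. Put $W=K^{\otimes j'}$ and $f=\eta_{i,j'}$. By \eqref{eta}, $f$ takes the fundamental class of $W$ to $j'\langle i,j',0\rangle$. The two simplicial maps
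$$\eta_{i,j},\ \mu_f:\ W^{\otimes p}=K^{\otimes j}\longrightarrow R_m$$
agree on words of the form $v^p$, since $h_i(v^p)=h_i(v)^p$ in characteristic $p$. These words span the chains of the sphere fixed by $C_p$. Choose a chain $y\in W^{\otimes p}$ whose boundary is a fundamental cycle of that sphere. Then
$$z=\eta_{i,j}(y)-\mu_f(y)$$
is a cycle of degree $2j'+1$.

By Lemma \ref{cells}, $\Nm_{C_p}y$ is a cycle and $\kappa\Nm_{C_p}y=\alpha u_t$ for some $\alpha\ne0$. The transfer from $C_p$ to $C_j$ takes $u_t$ to $u_t$. Indeed $t$ is odd, so both classes restrict to $j'u_t$ on $C_p$. Hence $\kappa\Nm_{C_j}y=\alpha u_t$. Equations \eqref{power} and \eqref{eta} now give
$$\kappa\pol z=\alpha\big(\langle i,j,t\rangle-(j')^p\,\Theta_t\langle i,j',0\rangle\big)=\alpha\,w(i,j,t).$$
Finally $\mu_f(y)\in I^2$. So $\Br_\nu$ takes the class of $z$ in $Q_m$ to $\Nm_{C_j}y$, which is nonzero in homotopy.
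\endproof

\begin{prop}\label{free}
There is an isomorphism of algebras
$$(A,*)\cong\bigotimes_{(i,j,t)}\pi_*S(K_{2j-t}),$$
where $(i,j,t)$ runs over admissible triples and the fundamental class of each factor maps to $w(i,j,t)$. The algebra $(A,*)$ is generated by the $w(i,j,t)$ and their images under iterated allowed operations.
\end{prop}

\proof
Let $W=\bigoplus K_{2j-t}$, and map it to $I$ by representatives of the $w(i,j,t)$. The composite $W\to Q$ is an equivalence, by Proposition \ref{generators}. By Lemma \ref{gr}, the ring homomorphism $S(W)\to R$ is an equivalence on associated graded objects, and hence is an equivalence. The last assertion follows from Lemma \ref{operations} and \eqref{power}.
\endproof

\section{The Batalin--Vilkovisky operator.}\label{bv}

\begin{prop}\label{delta}
The operator $\Delta$ is a graded derivation of $*$, and $\Delta(1_d)=0$. For $x\in H_m$ and any $t\ge0$ we have
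\begin{equation}\label{deltatheta}
\Delta\Theta_t(x)=\begin{cases}\beta\,\Theta_{t+p-1}(\Delta x)&\text{if }t>0,\\
\beta\,\Theta_{p-1}(\Delta x)\pm\Delta x*x^{*(p-1)}&\text{if }t=0,\end{cases}
\end{equation}
where $\beta$ is a nonzero scalar depending only on $t$ and $\deg x$. For admissible triples,
$$\Delta w(i,j,t)=\begin{cases}w(i,j,t-1)&\text{if $t$ is odd,}\\0&\text{if $t$ is even.}\end{cases}$$
Consequently $\Delta(A_d)\subseteq A_d$.
\end{prop}

\proof
For $L\le\Sigma_d$, the map $\tr_L:H^*(L,kL)\to H_d$ is the transfer of the finite covering $Y_L\to Y_{\Sigma_d}$. This covering is equivariant for rotation of loops, so $\tr_L$ commutes with $\Delta$. The circle acts diagonally on $Y_{L\times L'}=Y_L\times Y_{L'}$. This gives the derivation property, and $\Delta(1_d)=0$ for degree reasons.

Put $Y=Y_{\Sigma_m}$. The class $u_tP(x)$ is supported on the components of $Y_{\Sigma_m\wr C_p}$ that correspond to elements of the base group. Their union is the homotopy orbit space $(Y^p)_{hC_p}$, and the circle acts diagonally on $Y^p$. So the pullback of $P(x)$ under rotation is the restriction of $P(1\times x+\omega\times\Delta x)$ along
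$$S^1\times(Y^p)_{hC_p}\longrightarrow((S^1\times Y)^p)_{hC_p}.$$
This power is the sum of $P(1\times x)$, of $P(\omega\times\Delta x)$, and of transfers of mixed terms from the base group.

The restriction of $P(\omega)$ to $S^1\times BC_p$ is a nonzero multiple of $\omega\times u_{p-1}$, since the only nonzero Steenrod operation on $\omega$ is the identity. So the second summand contributes a nonzero multiple of $\omega\times u_{p-1}P(\Delta x)$. As $\omega^2=0$, the only surviving mixed term is the one with a single factor $\Delta x$. Being a transfer from the base group, it is killed by $u_t$ when $t>0$. Multiply by $u_t$, use $u_tu_{p-1}=u_{t+p-1}$, and transfer to $\Sigma_{pm}$. This gives \eqref{deltatheta}.

Now let $L=\Sigma_i\wr C_j$. The class $e_{i,j}u_tN_{i,j}\in H^*(L,kL)$ has component $e_{i,j}u_t|_{C_L(\sigma)}$ at each $\sigma$ lying over $c\in C_j$, and zero elsewhere. Fix such a $\sigma$. A complex representation of $L$, pulled back to $\ZZ\times C_L(\sigma)$, is the sum of its $\sigma$-eigenspaces, each tensored with a character of $\ZZ$. Complex line bundles on $B\ZZ=S^1$ are trivial. So the pullback of a Chern class has no term involving $\omega$. This applies to $e_{i,j}$ and to $u$. On the other hand, $\lambda$ pulls back to $1\times\lambda+\omega\times1$, because $\sigma$ maps to $c$. Therefore $\Delta\langle i,j,t\rangle$ is $\langle i,j,t-1\rangle$ for odd $t$, and zero for even $t$.

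In the exceptional case $t$ is odd, and $\Delta\Theta_t\langle i,j',0\rangle=0$ by \eqref{deltatheta}. If $(i,j,t)$ is admissible with $t$ odd, then $(i,j,t-1)$ is admissible and not exceptional. The formula for $\Delta w(i,j,t)$ follows.

Finally, $\hgt\Delta x=\hgt x+1$. So if $\Theta_t$ is allowed on $x$, then $\Theta_{t+p-1}$ is allowed on $\Delta x$. By induction, $\Delta$ takes each generator in Proposition \ref{free} into $A$. Since $\Delta$ is a derivation of $*$, it preserves $A$.
\endproof

\section{A monomial basis.}\label{final}

It remains to compare $*$ with the cup product. Let $x\in H_a$ and $y\in H_b$, and let $\max(a,b)\le m\le a+b$. Write $\{1,\dots,m\}$ as the union of subsets $J$ and $J'$ of sizes $a$ and $b$. Regard $x$ and $y$ as classes for the symmetric groups of $J$ and $J'$. Inflate and restrict them to
$$L=\Sigma_{J\setminus J'}\times\Sigma_{J\cap J'}\times\Sigma_{J'\setminus J},$$
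and multiply them in $H^*(L,k\Sigma_m)$. Define $x\circ_my\in H_m$ to be the transfer of this product. Thus $x\circ_{a+b}y=x*y$.

The double cosets of $\Sigma_a\times\Sigma_{d-a}$ and $\Sigma_b\times\Sigma_{d-b}$ in $\Sigma_d$ are indexed by the size of the union of an $a$-subset and a $b$-subset. So the Mackey formula gives, for every $d$,
\begin{equation}\label{product}
x^{(d)}\cdot y^{(d)}=\sum_{m=\max(a,b)}^{a+b}(x\circ_my)^{(d)}.
\end{equation}
If $x,y\in A$, then every $x\circ_my$ lies in $A$. This follows by induction on $m$ from \eqref{product} with $d=m$, since $A$ contains each $1_d$ and is closed under both products.

In Proposition \ref{free}, the only triple of weight one is $(1,1,0)$. The corresponding factor $\pi_*S(K)$ has basis $1_0,1_1,1_2,\dots$, by the calculation of fundamental classes in the proof of Proposition \ref{model}. Let $A'$ be the tensor product of the other factors, so that
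$$(A',*)\cong\bigotimes_{ij\ge2}H_*(K(\ZZ,2j-t),k).$$
For each $d$, the map $x\mapsto x^{(d)}$ is then a linear isomorphism
$$\bigoplus_{a\le d}A'_a\longrightarrow A_d.$$
Let $F_b\subseteq A_d$ be the image of $\bigoplus_{a\le b}A'_a$.

\begin{prop}\label{filtered}
The subspaces $F_b$ form a filtration of the algebra $A_d$ under the cup product. The associated graded algebra is the quotient of $(A',*)$ by the elements of weight greater than $d$. If $x$ runs over a homogeneous basis of $A'$, the structure constants of $A_d$ in the basis $x^{(d)}$ are linear combinations of binomial coefficients $\binom{d}{l}$, with coefficients independent of $d$.
\end{prop}

\proof
Write $z\in A_m$ as $\sum_az_a*1_{m-a}$ with $z_a\in A'_a$. Since $1_l*1_{l'}=\binom{l+l'}{l}1_{l+l'}$, we have
$$z^{(d)}=\sum_{a\le m}\binom{d-a}{m-a}z_a^{(d)}\in F_m.$$
Apply this to the terms of \eqref{product}. It gives the assertion about structure constants. It also shows that $x^{(d)}\cdot y^{(d)}\equiv(x*y)^{(d)}$ modulo $F_{a+b-1}$, for $x\in A'_a$ and $y\in A'_b$.
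\endproof

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Propositions \ref{model} and \ref{injective}. Part (iv) follows from (i) and Proposition \ref{delta}.

By Lemma \ref{operations} and Proposition \ref{free}, the set $\cG$ generates $(A',*)$. Choose $\cG_0\subseteq\cG$ mapping bijectively to a basis of the indecomposables. By Cartan's theorem, $A'$ is a tensor product of exterior algebras and algebras $k[x]/(x^p)$. So each element of $\cG_0$ has $p$th power zero, and has square zero if its degree is odd. The ordered $*$-monomials in $\cG_0$ with the exponents stated in (iii) therefore span $A'$. Counting dimensions in each weight shows that they form a basis.

By Proposition \ref{filtered}, the corresponding cup product monomials of total weight at most $d$ map to a basis of the associated graded algebra of $A_d$. Hence they form a basis of $A_d$. This proves (iii), and with it (ii).
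\end{proof}

\end{document}
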